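\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}
\newtheorem*{maintheorem}{Theorem \ref{main}}

\newcommand{\baire}{\omega^\omega}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\supp}{\mathrm{supp}}

\title{Gruff ultrafilters and long gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ultrafilter on the rationals is gruff if it has a base of closed sets without isolated points. We show that ZFC does not prove the existence of gruff ultrafilters, which answers a question of van Douwen. There are none after adding $\aleph_2$ Silver reals side by side to a model of CH, and there may be none while $\mathfrak{b}=\mathfrak{d}$ is any prescribed regular uncountable cardinal.
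\end{abstract}

\maketitle

In 1992, a paper of E. van Douwen \cite{vD} considered the following objects, constructed one from $\mathrm{cov}(\mathcal{M})=\mathfrak{c}$, and asked whether they exist in ZFC.

\begin{definition}[\cite{vD}]
An ultrafilter on the set $\Q$ is \emph{gruff} if each of its elements contains an element of the ultrafilter that is closed in $\Q$ and has no isolated points.
\end{definition}

In 1999, E. Coplakova and K. P. Hart \cite{CoH} obtained a gruff ultrafilter from $\mathfrak{b}=\mathfrak{c}$. In 2003, K. Ciesielski and J. Pawlikowski \cite{CP} found one in the Sacks model. In 2016, D. Fern\'andez-Bret\'on and M. Hru\v{s}\'ak \cite{FH} showed that $\mathfrak{d}=\mathfrak{c}$ is enough, and so is a parametrized diamond principle. As far as we know, no model without gruff ultrafilters has been found. We will give two.

It is convenient to work with a wider class. A \emph{closed ultrafilter} is a maximal filter of closed subsets of $\Q$, and it is \emph{far} if none of its elements is discrete. A closed ultrafilter that is not far generates an ultrafilter for a trivial reason: all subsets of a closed discrete set are closed. On the other hand, the closed elements of a gruff ultrafilter form a far closed ultrafilter that is contained in exactly one ultrafilter.

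Part of our argument resembles an idea from the work of A. Mart\'{\i}nez-Celis on Michael spaces \cite{MC}. He codes each subset of $\omega$ by the lengths of its gaps and compares the codes modulo an ultrafilter $\U$, where $f\leq_\U g$ means that $f\leq g$ holds on a set in $\U$. The codes form a compact set, and yet, for p-points and q-points, they have uncountable cofinality in this order. We will view the rationals as finite subsets of $\omega$ and record the position of the first long gap. A far closed ultrafilter makes the resulting bounded family of functions unbounded within itself in the same way. It follows that the first long gap can be trapped between two known bounds, and we then use a generic real to change the colour of all gaps between those bounds.

Two cardinal invariants will appear (see \cite{Blass}):
\begin{itemize}
\item $\mathfrak{b}$, the least size of a subset of $\baire$ with no $\leq^*$-upper bound,
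\item $\mathfrak{d}$, the least size of a $\leq^*$-cofinal subset of $\baire$.
\end{itemize}

Our main result is this.

\begin{maintheorem}
In each of the following models, every far closed ultrafilter is contained in $2^{\mathfrak{c}}$ ultrafilters, and so there are no gruff ultrafilters:
\begin{enumerate}
\item any extension of a model of CH by a countable support product of at least $\aleph_2$ copies of Silver forcing,
\item for any given regular uncountable $\kappa$, a c.c.c. extension in which $\mathfrak{b}=\mathfrak{d}=\kappa$.
\end{enumerate}
\end{maintheorem}

Since CH gives gruff ultrafilters, their existence is independent of ZFC. The second model shows that the hypotheses $\mathfrak{b}=\mathfrak{c}$ and $\mathfrak{d}=\mathfrak{c}$ cannot be replaced by $\mathfrak{b}=\mathfrak{d}$, however large these cardinals are.

There are three sections. In the first one we study gaps modulo an ultrafilter and isolate a combinatorial principle that rules out gruff ultrafilters. In the second one we verify the principle in the Silver extension, which already answers van Douwen's question. In the third one we build the c.c.c. model.

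We use the following notation. For $f,g\in\baire$, $f\leq g$ is the pointwise order and $f\leq^* g$ allows finitely many exceptions. By Sierpi\'nski's theorem we may identify $\Q$ with $[\omega]^{<\omega}$, taken as a subspace of $2^\omega$. For $a\in\Q$, $\ell(a)$ is the least $m$ with $a\subseteq m$. The sets $N(a,n)=\{b\in\Q : b\cap n=a\}$, for $n\geq \ell(a)$, form a local base at $a$. Stronger forcing conditions are smaller.

\section{Long gaps and closed ultrafilters}

We begin by describing the closed subsets of $\Q$ with elements of $\baire$.

\begin{definition}
A \emph{gap} of $A\subseteq\omega$ is a pair $(m,k)$ with $k\in A$ and $m=\ell(A\cap k)$. We say that it \emph{starts} at $m$. Given $f\in\baire$, the gap is \emph{$f$-long} if $k\geq f(m)$, and \emph{$f$-short} otherwise. A set $F\subseteq\Q$ is \emph{$f$-closed} if $a\cap m\in F$ whenever $a\in F$ and $(m,k)$ is an $f$-long gap of $a$.
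\end{definition}

If $(m,k)$ is a gap of $a$, then $\ell(a\cap m)=m$, and the gaps of $a\cap m$ are the gaps of $a$ that start before $m$. An $f$-closed set is $g$-closed for all $g\geq f$. Let $D_f$ be the set of all $a\in\Q$ with no $f$-long gap.

\begin{lemma}\label{closed}
Every closed $F\subseteq\Q$ is $f$-closed for some $f$. Every $D_f$ is closed and discrete.
\end{lemma}

\begin{proof}
Only finitely many $b$ satisfy $\ell(b)=m$. So we can choose $f(m)\geq m$ such that $N(b,f(m))\cap F=\emptyset$ for all $b\notin F$ with $\ell(b)=m$. If $(m,k)$ is an $f$-long gap of $a\in F$, then $a\in N(a\cap m,f(m))$, and hence $a\cap m\in F$.

For the second part, let $b\in\Q$ and $n=\max\{\ell(b),f(\ell(b))\}$. Every element of $N(b,n)$ other than $b$ has an $f$-long gap starting at $\ell(b)$. Thus $N(b,n)\cap D_f\subseteq\{b\}$.
\end{proof}

For $f\in\baire$ and $a\in\Q$, let $\lambda_f(a)$ be the start of the first $f$-long gap of $a$, and let $\lambda_f(a)=\ell(a)$ if there is no such gap. All the functions $\lambda_f$ are bounded by $\ell$, so they lie in one compact subset of $\omega^{\Q}$. The next proposition says that none of them is the largest modulo an ultrafilter that extends a far closed ultrafilter.

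\begin{proposition}\label{unbounded}
Let $\F$ be a far closed ultrafilter and let $\U\supseteq\F$ be an ultrafilter.
\begin{enumerate}
\item For every $g\in\baire$ there is $h\geq g$ such that $\{a:\lambda_g(a)<\lambda_h(a)\}\in\U$.
\item There is $g_0\in\baire$ such that $\{a:\lambda_g(a)\geq n\}\in\U$ for all $g\geq g_0$ and $n\in\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $\F$ is far, $D_g\notin\F$. By maximality some $F\in\F$ is disjoint from $D_g$. Choose $h\geq g$ such that $F$ is $h$-closed. Let $a\in F$ and let $(m,k)$ be its first $g$-long gap. Then $a\cap m\in D_g$, so $a\cap m\notin F$, and therefore $(m,k)$ is $h$-short. The earlier gaps are $h$-short as well. Hence $\lambda_g(a)=m<\lambda_h(a)$.

(2) Let $z=\{i\in\omega:\{a:i\in a\}\in\U\}$. Then $\{a:a\cap n=z\cap n\}\in\U$ for every $n$. If $z$ were finite, each $F\in\F$ would meet every neighbourhood of $z$. Then $z\in\bigcap\F$, and maximality would give $\{z\}\in\F$. So $z$ is infinite. Choose $g_0$ such that all gaps of $z$ are $g_0$-short. If $n\in z$ and $a\cap(n+1)=z\cap(n+1)$, then every gap of $a$ that starts at or before $n$ is a gap of $z$. Thus $\lambda_g(a)>n$ for all $g\geq g_0$.
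\end{proof}

\begin{remark}
By (2), if $g\geq g_0$ and $f\leq^* g$, then $\lambda_f\leq_\U\lambda_g$. Together with (1), this shows that the $\leq_\U$-cofinality of $\{\lambda_f:f\in\baire\}$ lies between $\mathfrak{b}$ and $\mathfrak{d}$. This is the counterpart of the estimates for the compact set $K_0$ in \cite{MC}.
\end{remark}

By (1), for $\U$-most points the first $g$-long gap is $h$-short. We now introduce a principle that provides two colourings of gaps which agree on the $g$-short gaps and disagree on those that are $g$-long and $h$-short.

\begin{definition}
The \emph{flipping principle} $\Fl$ is the following statement. Suppose that every $e\in 2^{\omega\times\omega}$ is assigned a function $f_e\in\baire$ and an element $v_e$ of a fixed finite set, and let $H:\baire\to\baire$. Then there are $e,e'\in 2^{\omega\times\omega}$ and $g\in\baire$ such that $v_e=v_{e'}$ and, for all but finitely many $m$,
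\begin{enumerate}
\item[(a)] $f_e(m)\leq g(m)$ and $f_{e'}(m)\leq g(m)$,
\item[(b)] $e(m,k)=e'(m,k)$ for all $k<g(m)$,
\item[(c)] $e(m,k)\neq e'(m,k)$ whenever $g(m)\leq k<H(g)(m)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{flip}
Under $\Fl$, every far closed ultrafilter is contained in $2^{\mathfrak{c}}$ ultrafilters.
\end{theorem}

\begin{proof}
Let $\F$ be a far closed ultrafilter. The ultrafilters containing $\F$ form a closed subset of a copy of $\beta\omega$, and infinite closed subsets of $\beta\omega$ have size $2^{\mathfrak{c}}$. So it suffices to get a contradiction from the assumption that $\U_1,\dots,\U_n$ are all of them. Fix a partition $\Q=A_1\cup\dots\cup A_n$ with $A_i\in\U_i$.

For $e\in2^{\omega\times\omega}$ define $X_e:\Q\to 2$ by
$$
X_e(a)=\sum\{e(m,k): (m,k)\text{ is a gap of }a\}\pmod 2 .
$$
Let $v_e(i)$ be the value that $X_e$ takes on a set in $\U_i$. The set
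$$
\bigcup_{i=1}^n\{a\in A_i: X_e(a)=v_e(i)\}
$$
belongs to every ultrafilter containing $\F$, so it contains some $F_e\in\F$. Observe that if $v_e=v_{e'}$, then $X_e$ and $X_{e'}$ agree on $F_e\cap F_{e'}$.

Apply Proposition \ref{unbounded} to $\U=\U_1$, and let $g_0$ be as in (2). Choose $f_e\geq g_0$ such that $F_e$ is $f_e$-closed. For $g\in\baire$ put $g^+=\max\{g,g_0\}$, and let $H(g)$ be a function given by (1) for $g^+$.

Take $e,e',g$ as in $\Fl$ and write $h=H(g)$. Choose $N$ such that (a)--(c) hold for all $m\geq N$. In particular $g^+(m)=g(m)$ for $m\geq N$. By Proposition \ref{unbounded}, there is $a\in F_e\cap F_{e'}$ with
$$
N\leq\lambda_{g^+}(a)<\lambda_h(a).
$$
So $a$ has a first $g^+$-long gap $(m,k)$, it starts at $m\geq N$, and $g(m)\leq k<h(m)$. Let $b=a\cap m$. Let $c=a\cap m'$, where $m'$ is the start of the second $g^+$-long gap of $a$; if there is no second one, let $c=a$. By (a), we have only cut $a$ at gaps that are both $f_e$-long and $f_{e'}$-long. Hence $b,c\in F_e\cap F_{e'}$, and $X_e+X_{e'}$ vanishes at both points.

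The gaps of $c$ are the gaps of $b$, the gap $(m,k)$, and some $g$-short gaps that start after $m$. By (b), $e$ and $e'$ agree on the gaps of the last kind. By (c), they disagree on $(m,k)$. So $X_e+X_{e'}$ takes different values at $b$ and $c$, a contradiction.
\end{proof}

\section{Silver reals flip the gaps}

In this section we obtain $\Fl$ in a familiar model. \emph{Silver forcing} consists of the partial functions from $\omega$ to $2$ with coinfinite domain, ordered by extension. Its countable support products preserve $\aleph_1$ and are $\baire$-bounding, that is, every new element of $\baire$ is pointwise below an old one. Under CH they are also $\aleph_2$-c.c. (see \cite{Jech} and \cite{ChG}).

Our colourings will count the ones of a Silver real modulo $2$, so that changing a single bit affects all later values. Counting along Silver reals is the device that D. Chodounsk\'y and O. Guzm\'an \cite{ChG} used to destroy p-points. Side-by-side extensions were also used in \cite{BBD} to refute the existence of pathways.

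\begin{theorem}\label{silver}
Assume CH and let $\mu\geq\aleph_2$. The countable support product of $\mu$ copies of Silver forcing forces $\Fl$.
\end{theorem}

\begin{proof}
Index the factors by $\mu\times\omega$ and let $r_{\xi,m}\in 2^\omega$ be the generic reals. The \emph{support} of a condition will be the set of first coordinates of the elements of its domain. For $\xi<\mu$ let
$$
e_\xi(m,k)=\sum_{j\leq k}r_{\xi,m}(j)\pmod 2 .
$$
Suppose that $p_0$ forces that $\dot f$, $\dot v$ and $\dot H$ are as in the hypothesis of $\Fl$, where the finite set is a natural number. For each $g\in\baire$ in the ground model, fix a maximal antichain $\mathcal{A}_g$ below $p_0$ such that each of its elements forces $\dot H(g)\leq h$ for some $h$ in the ground model. By CH and the chain condition, there is a set $A\subseteq\mu$ of size $\aleph_1$ that contains the supports of all elements of all the $\mathcal{A}_g$.

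For $\xi\in\mu\setminus A$ choose $p_\xi\leq p_0$, with $\{\xi\}\times\omega\subseteq\dom(p_\xi)$, which decides $\dot v_{e_\xi}$ and forces $\dot f_{e_\xi}\leq f^\xi$ for some $f^\xi$ in the ground model. By CH and the $\Delta$-system lemma, there are distinct $\xi,\eta\in\mu\setminus A$ such that
\begin{itemize}
\item $p_\xi$ and $p_\eta$ agree on the common part of their domains,
\item $\xi$ is not in the support of $p_\eta$, and $\eta$ is not in the support of $p_\xi$,
\item $p_\xi(\xi,m)=p_\eta(\eta,m)$ for all $m$,
\item $f^\xi=f^\eta$, and the values decided for $\dot v_{e_\xi}$ and $\dot v_{e_\eta}$ are equal.
\end{itemize}
Let $p=p_\xi\cup p_\eta$. Let $g(m)$ be the least $k\geq f^\xi(m)$ outside the domain of $p(\xi,m)$. The condition $p$ is compatible with an element of $\mathcal{A}_g$. So there are $q\leq p$ and $h\in\baire$ such that $q$ forces $\dot H(g)\leq h$ and $q$ agrees with $p$ outside $A\times\omega$. We may assume that $h(m)>g(m)$ for all $m$.

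For every $m$, the Silver conditions $q(\xi,m)$ and $q(\eta,m)$ are equal and undefined at $g(m)$. Put $0$ at $g(m)$ in the first and $1$ at $g(m)$ in the second. In both of them, put $0$ at all the other undefined places below $h(m)$. Each coordinate receives only finitely many new values, so the result is a condition. It forces that $r_{\xi,m}$ and $r_{\eta,m}$ differ below $h(m)$ exactly at $g(m)$. Therefore it forces that $e_\xi$, $e_\eta$ and $g$ satisfy the conclusion of $\Fl$.
\end{proof}

The proof fixes initial segments of infinitely many generic reals at once. This step is not available in an iteration, which suggests the next question.

\begin{question}
Is there a gruff ultrafilter after the countable support iteration of Silver forcing of length $\omega_2$ over a model of CH?
\end{question}

\section{A c.c.c. model without gruff ultrafilters}

The previous model satisfies $\mathfrak{d}=\aleph_1$. Our aim now is to force $\Fl$ together with $\mathfrak{b}=\mathfrak{d}=\kappa$, for a fixed regular uncountable $\kappa$. We will add dominating reals $g_s$, for $s<\kappa$, in the manner of S. Hechler \cite{Hec}. At the same time we add, for each subset of $\kappa$, an array of bits that imitates the sum of the graphs of the $g_s$ with $s$ in that subset.

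Let $Z=\mathcal{P}(\kappa)\times\omega_1$, and write $\bar x$ for the first coordinate of $x\in Z$. The second coordinate only provides spare copies. For $x,y\in Z$ let $d_0(x,y)$ and $d_1(x,y)$ be the first and second elements of $\bar x\,\triangle\,\bar y$. We give them the value $\kappa$ when they do not exist.

\begin{definition}
We define $\PP_\delta$ by recursion on $\delta\leq\kappa$. For $s<\delta$, an \emph{$s$-task} is a sequence $\rho=\langle\rho_m:m\in\omega\rangle$ of countable subsets of $\PP_s\times\omega$ such that $\{a:\exists j\,((a,j)\in\rho_m)\}$ is predense in $\PP_s$ for every $m$. A condition $p\in\PP_\delta$ consists of
\begin{itemize}
\item finite sets $Z_p\subseteq Z$ and $W_p\subseteq\omega\times\omega$, and a function $r_p:Z_p\times W_p\to2$,
\item a finite set $C_p\subseteq\delta$ of \emph{levels},
\item for each $s\in C_p$, a \emph{stem} $\sigma^p_s\in\omega^{<\omega}$ whose graph is contained in $W_p$, and a finite set $R^p_s$ of $s$-tasks.
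\end{itemize}
A point $(m,k)$ is \emph{$s$-open in $q$} if $\sigma^q_s(m)$ is defined and at most $k$. We let $q\leq p$ if the following hold.
\begin{enumerate}
\item $Z_p\subseteq Z_q$, $W_p\subseteq W_q$, $r_p\subseteq r_q$, $C_p\subseteq C_q$, and $\sigma^p_s\subseteq\sigma^q_s$ and $R^p_s\subseteq R^q_s$ for $s\in C_p$.
\item If $s\in C_p$ and $m\in\dom(\sigma^q_s)\setminus\dom(\sigma^p_s)$, then $(m,\sigma^q_s(m))\notin W_p$, and for each $\rho\in R^p_s$ there is $(a,j)\in\rho_m$ with $q\leq a$ and $j\leq\sigma^q_s(m)$.
\item Let $x,y\in Z_p$, $s=d_0(x,y)$, $t=d_1(x,y)$ and $w=(m,k)\in W_q\setminus W_p$.
\begin{enumerate}
\item If $r_q(x,w)\neq r_q(y,w)$, then $w$ is $s$-open in $q$.
\item If $s\in C_p$ and $w$ is not $t$-open in $q$, then $r_q(x,w)\neq r_q(y,w)$ if and only if $\sigma^q_s(m)$ is defined and equal to $k$.
\end{enumerate}
\end{enumerate}
\end{definition}

The conditions $a$ in (2) have all their levels below $s$. So the relation $q\leq p$ is defined by recursion on the largest level of $p$, and it does not depend on $\delta$. Transitivity follows by induction on the same parameter. The only delicate clause is (3b), for $q'\leq q\leq p$ and $w\in W_q\setminus W_p$. There we use that, by (2), the graphs of $\sigma^{q'}_s$ and $\sigma^q_s$ have the same intersection with $W_q$.

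We get an extension of $p$ if we add an element to $Z_p$ with arbitrary bits, add a point to $W_p$ with all bits $0$, add a task, or add a new level whose stem has its graph inside $W_p$. Let $p|u\in\PP_u$ be the result of deleting the levels $\geq u$ from $p$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\PP_\kappa$ is c.c.c.
\item If $b\in\PP_u$ and $b\leq p|u$, then the condition $b^+$, obtained by attaching to $b$ the levels $\geq u$ of $p$ with their stems and tasks, extends both $b$ and $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the $\Delta$-system lemma, any uncountable set of conditions contains $p\neq q$ such that $W_p=W_q$, the functions $r_p$ and $r_q$ agree on their common domain, and the stems at common levels are equal. Taking unions in each component adds no points and lengthens no stems, so it gives a common extension.

(2) It is immediate that $b^+\leq b$. For $b^+\leq p$, clause (2) follows by transitivity, and clause (3) is inherited from $b\leq p|u$ when $d_0(x,y)<u$. Suppose that $s=d_0(x,y)\geq u$. By (3a) for $b\leq p|u$, the bits of $x$ and $y$ agree at all new points. If $s\in C_p$, no new point lies on the graph of $\sigma^p_s$. So (3) holds in this case too.
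\end{proof}

Next we check that the stems can be lengthened.

\begin{lemma}\label{lengthen}
For all $\delta\leq\kappa$, $p\in\PP_\delta$ and $n\in\omega$, there is $q\leq p$ in $\PP_\delta$ all of whose stems have length at least $n$.
\end{lemma}

\begin{proof}
We use induction on $\delta$. We may assume that $p$ has a largest level $u$. It is enough to add one value to $\sigma^p_u$ without adding levels above $u$. Indeed, we can repeat this step, and then handle the lower levels by the induction hypothesis for $\PP_u$ and Lemma \ref{basic}.

Let $m$ be the length of $\sigma^p_u$. Find $b\leq p|u$ in $\PP_u$ such that for each $\rho\in R^p_u$ there is $(a_\rho,j_\rho)\in\rho_m$ with $b\leq a_\rho$. By the induction hypothesis, we may assume that all stems of $b$ have length greater than $m$. Add the points $(i,0)$, for $i\leq m$, to $W_b$. Then consider the ordinals below $u$ of the form $d_0(x,y)$ or $d_1(x,y)$, with $x,y\in Z_b$. Add those that are missing from $C_b$ as levels, with the zero stem of length $m+1$.

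Choose $k$ above all the $j_\rho$ and all the $\sigma^b_s(m)$, such that $w=(m,k)\notin W_b$. Obtain $q$ from $b^+$ by adding the point $w$, letting $\sigma^q_u(m)=k$, and letting $r_q(x,w)=1$ exactly when $u\in\bar x$. We verify (3) for $q$ and $b^+$. Let $x,y\in Z_b$, $s=d_0(x,y)$ and $t=d_1(x,y)$.
\begin{itemize}
\item If $u\notin\bar x\,\triangle\,\bar y$, the two bits at $w$ agree. Also $s\neq u$, so $w$ is not on the graph of a stem at level $s$.
\item If $u=s$, the two bits differ and $\sigma^q_s(m)=k$.
\item Otherwise $s<t\leq u$, and $w$ is both $s$-open and $t$-open in $q$.
\end{itemize}
So (3) holds. This shows that $q\leq b$, and hence $q\leq a_\rho$ for every $\rho$. Therefore (2) holds for $q$ and $b^+$, and $q\leq b^+\leq p$.
\end{proof}

Let $G\subseteq\PP_\kappa$ be generic. The stems at level $s$ give a function $g_s\in\baire$, and the bits of $x\in Z$ give $r_x\in2^{\omega\times\omega}$. Suppose that $s=d_0(x,y)$ and $t=d_1(x,y)$ are below $\kappa$. Some $p\in G$ has $x,y\in Z_p$ and $s\in C_p$. So by (3b), for all but finitely many $m$,
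\begin{equation}\label{graph}
\text{for all }k<g_t(m):\qquad r_x(m,k)\neq r_y(m,k)\iff k=g_s(m).
\end{equation}

The main point is that the many reals $r_x$ do not increase $\mathfrak{d}$.

\begin{proposition}\label{dominate}
For every $h\in\baire\cap V[G]$, we have $h\leq^* g_\delta$ for all sufficiently large $\delta<\kappa$. In particular, $\mathfrak{b}=\mathfrak{d}=\kappa$ in $V[G]$.
\end{proposition}

\begin{proof}
Work in $V$. Define $\supp(p)$ recursively as the union of $Z_p$ and the sets $\supp(a)$, for all $a$ that occur in a task of $p$. This is a countable set. Let $\dot h$ be a name for an element of $\baire$. For each $m$, choose a maximal antichain deciding $\dot h(m)$, and let $\rho_m$ be the set of pairs $(a,j)$ such that $a$ is in this antichain and forces $\dot h(m)=j$. Let $E$ be the union of the supports of all these conditions $a$. Since $E$ is countable, every sufficiently large $\delta<\kappa$ has the following two properties:
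\begin{itemize}
\item all these conditions $a$ belong to $\PP_\delta$,
\item for $x,y\in E$, the set $\bar x\,\triangle\,\bar y$ is either contained in $\delta$ or has infinite intersection with $\delta$.
\end{itemize}
Fix such a $\delta$. We will show that $\rho=\langle\rho_m:m\in\omega\rangle$ is a $\delta$-task. Then densely many $p$ have $\rho\in R^p_\delta$, and by (2) any such $p$ forces $\dot h\leq^* g_\delta$.

Call $\bar z\cap\delta$ the \emph{trace} of $z\in Z$. Let $S$ be the set of all $z\in Z$ such that either
\begin{itemize}
\item $\bar z\,\triangle\,\bar x$ is a finite subset of $\delta$ for some $x\in E$, or
\item $\bar z\subseteq\delta$, and $\bar z$ differs from the trace of each $x\in E$ in an infinite set.
\end{itemize}
Then $E\subseteq S$, and every subset of $\delta$ is the trace of uncountably many elements of $S$. By the choice of $\delta$, if the traces of $z,z'\in S$ differ in a finite set, then $\bar z\setminus\delta=\bar z'\setminus\delta$. Thus for $z,z'\in S$, each of $d_0(z,z')$ and $d_1(z,z')$ is either below $\delta$ or equal to $\kappa$. This gives the following.

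\smallskip
\noindent$(*)$ \emph{If $c\in\PP_\delta$, $\supp(c)\subseteq S$ and $q\leq c$, then $q|\delta\leq c$.}
\smallskip

\noindent Indeed, clause (3) for pairs from $Z_c$ does not refer to any deleted level. Clause (2) follows by induction on the largest level of $c$, because the conditions occurring in the tasks of $c$ also have their supports in $S$.

Now fix $m$ and $b\in\PP_\delta$. Exchange each element of $\supp(b)\setminus S$ with its own element of $S\setminus(E\cup\supp(b))$ having the same trace. This defines a permutation $\pi$ of $Z$ that preserves traces, fixes $E$ pointwise, and maps $\supp(b)$ into $S$. The order of $\PP_\delta$ refers to $d_0$ and $d_1$ only through their values below $\delta$, and these are determined by the traces. So, by induction on $s\leq\delta$, applying $\pi$ throughout a condition and its tasks is an automorphism of $\PP_s$.

By maximality of the antichain, there are $(a,j)\in\rho_m$ and $q\in\PP_\kappa$ with $q\leq\pi(b)$ and $q\leq a$. By $(*)$, $q|\delta$ extends both $\pi(b)$ and $a$. Since $\supp(a)\subseteq E$, we have $\pi(a)=a$. Hence $\pi^{-1}(q|\delta)\in\PP_\delta$ extends both $b$ and $a$, and $\rho$ is a $\delta$-task.
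\end{proof}

A Baire category argument in $2^\kappa$ now yields the flipping principle.

\begin{theorem}\label{ccc}
$\PP_\kappa$ forces $\Fl$.
\end{theorem}

\begin{proof}
In $V[G]$, let $e\mapsto f_e$, $e\mapsto v_e$ and $H$ be given. For $A\subseteq\kappa$ in $V$ let
$$
e_A(m,k)=\sum_{j\leq k}r_{(A,0)}(m,j)\pmod 2 .
$$
By Proposition \ref{dominate} and the chain condition, there is a function $\theta:\mathcal{P}(\kappa)\to\kappa$ in $V$ such that $f_{e_A}\leq^* g_\delta$ whenever $\theta(A)\leq\delta<\kappa$. A \emph{node} is an element of $2^{<\kappa}\cap V$, and we identify sets with their characteristic functions.

We claim that there are $\gamma<\kappa$ and a node $u$ such that every node extending $u$ is extended by some $A$ with $\theta(A)\leq\gamma$. Otherwise we can build in $V$ an increasing chain of nodes $\langle u_\alpha:\alpha<\kappa\rangle$ such that no $A$ extending $u_{\alpha+1}$ has $\theta(A)\leq\alpha$. A set $A\in V$ that extends all the $u_\alpha$ then gives a contradiction.

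There are only finitely many values $v_e$. So after extending $u$ finitely many times, we may assume that there is a single value $v$ such that every node extending $u$ is extended by some $A$ with $\theta(A)\leq\gamma$ and $v_{e_A}=v$.

Choose $s<\kappa$ above $\gamma$ and the length of $u$, and let $g=g_s$. Choose $t>s$ such that $g\leq^* g_t$ and $H(g)\leq^* g_t$. Take two nodes of length $t+1$ that extend $u$ and differ exactly at $s$ and $t$. Extend them to sets $A$ and $B$ as above. Then $v_{e_A}=v_{e_B}$ and $f_{e_A},f_{e_B}\leq^* g$. The first two elements of $A\,\triangle\,B$ are $s$ and $t$. So by (\ref{graph}), for all but finitely many $m$ and all $k<g_t(m)$, we have $e_A(m,k)\neq e_B(m,k)$ if and only if $k\geq g(m)$. Thus $e_A$, $e_B$ and $g$ are as required.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{main}
In each of the following models, every far closed ultrafilter is contained in $2^{\mathfrak{c}}$ ultrafilters, and so there are no gruff ultrafilters:
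\begin{enumerate}
\item any extension of a model of CH by a countable support product of at least $\aleph_2$ copies of Silver forcing,
\item for any given regular uncountable $\kappa$, a c.c.c. extension in which $\mathfrak{b}=\mathfrak{d}=\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems \ref{silver} and \ref{ccc}, Lemma \ref{basic} and Proposition \ref{dominate}, these models satisfy $\Fl$. So the first assertion follows from Theorem \ref{flip}. Suppose that $\U$ is gruff, and let $\F$ be the family of its closed elements. Then $\F$ generates $\U$, so it is a closed ultrafilter contained in no other ultrafilter. Each element of $\F$ contains a nonempty set without isolated points, so $\F$ is far. This contradicts the first assertion.
\end{proof}

The situation in several standard models is now known. Gruff ultrafilters exist in the Cohen, Hechler, Laver, Mathias and Miller models, where $\mathfrak{d}=\mathfrak{c}$, and in the Sacks model. They do not exist in the side-by-side Silver model. That model also has no p-points \cite{ChG}, and we have not determined whether the model of this section has any. This leaves the following question.

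\begin{question}
Does the existence of a selective ultrafilter imply the existence of a gruff ultrafilter?
\end{question}

\end{document}
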